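\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{Strong category and critical points in a Mislin genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55M30; 55P60, 57R70}
\keywords{Mislin (localization) genus, strong category, cone length, critical point, Hopf invariant}

\begin{abstract}
For each $n\ge3$ we construct two $3$-connected finite complexes in the same Mislin genus with strong categories $n$ and $n+1$. From them we obtain, for each $k\ge5$, two closed smooth $3$-connected manifolds in the same genus on which the least numbers of critical points of a smooth function are $k$ and $k+1$. By contrast, a $2$-connected finite complex in the genus of a suspension is itself a suspension.
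\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that two of the basic invariants of Lusternik--Schnirelmann theory can distinguish \emph{finite} complexes which are homotopy equivalent after localization at every prime.

Two $1$-connected complexes of finite type with equivalent localizations are said to be in the same \emph{Mislin genus}, and an invariant is \emph{generic} if it is constant on each genus. McGibbon \cite[Section 8]{M} asked whether the LS category, $\cat$, is generic. Roitberg \cite{R1} showed that it is not: the cone on a suitable phantom map $\Sigma K(\Z,5)\to S^4$ has category $2$ and lies in the genus of a suspension. In \cite{R2} he studied products of this cone and gave pairs with categories $n$ and $n+1$ for all $n$. These spaces are infinite complexes, and they have to be, since a phantom map with finite domain is inessential.

Recall that the \emph{strong category} $\Cat(X)$ is the least $n$ for which $X$ has the homotopy type of a complex covered by $n+1$ contractible subcomplexes. It coincides with the cone length, and $\cat(X)\le\Cat(X)\le\cat(X)+1$; see \cite{Ga,T2}. Our first result is that it is not generic among finite complexes.

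\begin{thm}\label{A}
For every $n\ge3$ there are $3$-connected finite complexes $X$ and $Y$ in the same Mislin genus such that
\[
\Cat(X)=n,\qquad \Cat(Y)=n+1 .
\]
Moreover, $\cat(X)=\cat(Y)=n$, and $\Cat(Y_{(\ell)})=n$ for every prime $\ell$.
\end{thm}

Spaces with $\Cat\ne\cat$ go back to Berstein and Hilton \cite{BH}, whose examples have category $1$. Dupont \cite{D} found a rational one, and Stanley \cite{S} found examples of every category. In those examples the discrepancy can be seen at one prime, or rationally. For $Y$ it disappears at every prime. Note also that Takens' product inequality \cite{T2} gives $\Cat(Y\times S^j)\le\Cat(S^j)+\cat(Y)=\Cat(Y)$, so $Y$ violates the product formula for $\Cat$.

Category was invented to estimate $\Crit(M)$, the least number of critical points, degenerate or not, of a smooth function on a closed manifold $M$. Our second result shows that this number is not generic either.

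\begin{thm}\label{B}
For every $k\ge5$ and every sufficiently large $d$, there are closed smooth $3$-connected $d$-manifolds $M$ and $N$ in the same Mislin genus such that
\[
\Crit(M)=k,\qquad \Crit(N)=k+1 .
\]
\end{thm}

Thus $\Crit$ cannot be computed from the localizations of a manifold, even in the high-dimensional simply connected range. For nondegenerate critical points the situation is the opposite: by Smale's theorem the least number of these is determined, in this range, by the integral homology groups, which are generic.

Theorem \ref{A} has no counterpart for $n=1$.

\begin{thm}\label{C}
If a $2$-connected finite complex is a suspension, then so is every finite complex in its Mislin genus.
\end{thm}

Roitberg's cone shows that finiteness is needed here. We have not settled the remaining case $n=2$. We also stress that our examples do not distinguish ordinary category, which is the subject of McGibbon's original question.

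As far as we know, the earlier work on finite complexes contains no pair in one genus that is separated by $\cat$, $\Cat$ or $\Crit$. The closest results concern $\cat$. They are Cornea's upper bound in terms of the localizations \cite{C1}, sharpened in \cite{S}, and the constancy of $\cat$ on the genus of $Sp(3)$, proved by Ghienne \cite{Gh} and again in \cite{NSS}.

The proofs are in the next section. The idea for Theorem \ref{A} is to use torsion at one prime to force a \emph{rational} property of all cone decompositions of length $n$. Torsion at $p$ keeps a certain sphere out of the first stage, and torsion at $q$ forces a certain sphere into the first stage. In $X$ these are two different spheres, and in $Y$ they are the same sphere. No single prime can tell the difference. The forcing is done by a cohomological form of the Berstein--Hilton Hopf invariant.

For Theorem \ref{B} we take the boundaries of regular neighbourhoods of $X$ and $Y$. Takens \cite{T1} related critical points to decompositions into balls, and Cornea \cite{C2} realized cone decompositions by functions on thickenings. The additional point here is that closing up the manifold costs only one more critical point. The proof of Theorem \ref{C} uses the determinant method of Zabrodsky \cite{Z}.

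\section{Proofs}

By an \emph{$n$-cone} we mean a complex with \emph{stages} $X_0=*,X_1,\dots,X_n$, where $X_{j+1}$ is the mapping cone of a map from a finite complex to $X_j$. An $n$-cone has $\Cat\le n$ \cite{Ga}. We use two standard facts without further comment. A product of two cones is the cone on a join. A cell attached to the $(n-1)$st stage of an $n$-cone, or of a wedge of $n$-cones, produces an $n$-cone.

Fix $n\ge3$. Write $P^j=\mathbb HP^j$ and $G=S^3\times S^3$. Coefficients are integral unless indicated.

Before proving Theorem \ref{A} we construct its building block $\Gamma=\Gamma(\ell,r)$, which depends on a prime $\ell$ and an integer $r\ge8$. Put
\[
m=r+4n-2,\qquad L^j=S^{j-1}\cup_\ell e^j .
\]
The construction has three steps.

\medskip\noindent\emph{Step 1.} Let $A=S^{r-1}\subset L^r$ and
\[
W=\bigl((L^r\times P^{n-1})\cup(*\times P^n)\bigr)\big/(A\times *).
\]
Then $W$ contains $S^r\vee P^n$, with quotient $L^r\wedge P^{n-1}$, and it retracts onto both $S^r$ and $P^n$. For $1\le j\le n-1$ let $W_j$ be the image of $(L^r\times P^{j-1})\cup(A\times P^j)$. The space $W_1=S^r\vee(A_+\wedge P^1)$ is a suspension. For $j\le n-2$ we obtain $W_{j+1}$ from $W_j$ by attaching an $(r+4j)$-cell and a cone on $A_+\wedge S^{4j+3}$. We obtain $W$ from $W_{n-1}$ by attaching two cells. So $W$ is an $n$-cone.

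Let $E_1\to W$ be the pullback of the Hopf bundle $S^{4n+3}\to P^n$. Let $F=S^{4n-1}$, which lies over $P^{n-1}$, and let $D^{4n}\subset S^{4n+3}$ be a hemisphere of $S^{4n}$, with boundary $F$. The complex
\[
J=\bigl((L^r\times F)\cup(*\times D^{4n})\bigr)\big/(A\times *)
\]
maps to $W$ and to $S^{4n+3}$ compatibly, and hence maps to $E_1$.

The complement of the top cell of $J$ is equivalent to $S^r\vee S^m$. Here $S^m$ may be taken to map into $A_+\wedge F\simeq F\vee S^m$, and therefore into $W_{n-1}$. The top cell is attached by an element of $\pi_m(S^r\vee S^m)=\pi_m(S^r)\oplus\Z$. Its first component vanishes because $J$ retracts onto $S^r$, and its second component is $\pm\ell$. Hence $J\simeq S^r\vee L^{m+1}$, and we have a map
\[
e:L^{m+1}\longrightarrow E_1
\]
with the following property.
\begin{equation}\label{e}
\parbox{0.85\textwidth}{The projection of $e$ to $W$ sends $S^m$ into $W_{n-1}$. In mod $\ell$ homology, $e_*[L^{m+1}]$ is, up to sign, the image of the top class of $L^r\times F$, the total space of $E_1$ over $L^r\times P^{n-1}$.}
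\end{equation}
Passing to a mapping cylinder, we regard $L^{m+1}$ as a subcomplex of $W$ and $e$ as a trivialization of $E_1$ over it.

\medskip\noindent\emph{Step 2.} Let
\[
Q=Q(m)=(P^2\times S^m)\cup(*\times D^{m+1}).
\]
Let $E_2\to Q$ be pulled back from the Hopf bundle $S^{11}\to P^2$. Choose a disc $D^4\subset S^7$ which is bounded by the fibre over the base point and projects to the $4$-cell of $P^1$. Then $E_2$ contains the sphere
\[
\tilde z=(D^4\times S^m)\cup(S^3\times D^{m+1}).
\]
Write $z:S^{m+4}\to Q$ for its projection. Up to homotopy, $Q=(P^2\vee S^{m+4})\cup e^{m+8}$, where the sphere is $z$. This is also a $2$-cone with first stage $P^1\vee S^{m+4}$.

Glue $Q$ to $W$ along the characteristic map $D^{m+1}\to L^{m+1}\subset W$, and call the result $\Gamma_0$. Since a disc is contractible,
\[
\Gamma_0\simeq W\vee Q .
\]
On the other hand, $\Gamma_0$ is the union, along $S^m\subset L^{m+1}$, of $W$ and
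\[
R=S^m\cup_\ell(P^2\times S^m),
\]
where $*\times S^m$ is glued to $S^m$ by a map of degree $\ell$. Put
\[
R_1=S^m\vee P^1,\qquad R_2=S^m\cup_\ell(P^1\times S^m)=R_1\cup e^{m+4}.
\]

\medskip\noindent\emph{Step 3.} Define
\[
\Gamma=\Gamma_0\cup_{R_2\times *}(R_2\times L^5).
\]
This is a $3$-connected finite complex which retracts onto $\Gamma_0$.

Extend $E_1$ trivially over $Q$ using $e$, and extend $E_2$ over $\Gamma_0$ by the projection $\Gamma_0\to P^2$. Pull their fibre product back to a principal $G$-bundle $E\to\Gamma$. The trivialization of $E_1$ lets us regard $\tilde z$ as a sphere in $E$.

Finally, let $u\in H^4(\Gamma)$ and $v\in H^r(\Gamma)$ be pulled back from generators by the retractions onto $P^n$ and $S^r$. Let $a\in H^4(\Gamma;\Z/\ell)$ be pulled back from a generator by the map $\Gamma\to L^5$ which collapses $\Gamma_0$.

\begin{lem}\label{block}
The complex $\Gamma$ is an $n$-cone whose first stage contains $S^r$ and whose second stage contains $P^2$. The map $S^r\vee P^n\vee Q\to\Gamma$ is an equivalence after inverting $\ell$.
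\end{lem}

\begin{proof}
The complex $R\cup(R_2\times L^5)$ is a $3$-cone, with first stage $R_1\vee L^5$ and second stage $R_2\cup P^2\cup(R_1\times L^5)$. Up to homotopy, $\Gamma$ is the wedge of this complex with $W$, together with one cell identifying the two copies of $S^m$. By \eqref{e}, both copies lie in the $(n-1)$st stage. This proves the first assertion. The second holds because $L^r\wedge P^{n-1}$ and $\Gamma/\Gamma_0=(R_2)_+\wedge L^5$ have $\ell$-primary reduced homology.
\end{proof}

In this cone decomposition $S^r$ belongs to the first stage and $z$ does not, although $Q$ by itself allows $z$ in the first stage. The next lemma shows that both features are forced. We state it in a form that also applies to critical points.

Call an open cover $U_0,\dots,U_n$ of a space $T$ \emph{admissible} if
\begin{enumerate}
\item each inclusion $U_i\subset T$ is null-homotopic;
\item $U_0$ is contractible;
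\item $H_j(U_0\cup U_1;\Q)$ is spanned by spherical classes for $j\ge2$.
\end{enumerate}
Condition (3) holds if $U_0$ and $U_1$ are contractible in their union, since each component of the union is then dominated by a suspension. In particular, if $\Cat(T)\le n$, then some complex equivalent to $T$ has an admissible cover.

\begin{lem}\label{key}
Let $T$ have an admissible cover, and let $i:\Gamma\to T$ be a map. Suppose that $E,u,v,a$ are pulled back along $i$ from a $G$-bundle $E_T$ and classes $u,v,a$ on $T$. Then there is a class $\theta\in H^{m+4}(E_T)$ such that:
\begin{enumerate}
\item[(a)] $\theta$ vanishes over $U_0\cup U_1$;
\item[(b)] the product of $\theta$ with any class of positive degree on $T$, integral or mod $\ell$, is zero;
\item[(c)] $\langle\theta,i_*\tilde z\rangle\ne0$.
\end{enumerate}
Moreover, the restriction of $v$ to $H^r(U_0\cup U_1;\Q)$ is non-zero.
\end{lem}

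\begin{proof}
Let $T'=U_0\cup\dots\cup U_{n-1}$. Lift $v$ to $v_0\in H^r(T,U_0)$. This lift is unique, also rationally, because $U_0$ is contractible. Lift $u$ to classes $u_j\in H^4(T,U_j)$ for $1\le j\le n$, and put
\[
\nu=v_0u_1\cdots u_{n-1}\in H^{m-2}(T,T').
\]
Since $E_T$ is trivial over $U_n$, excision gives
\[
H^*(E_T,E_T|T')\cong H^*(U_n,U_n\cap T')\otimes H^*(G).
\]
Let $\theta$ be the image in $H^{m+4}(E_T)$ of the product of $\nu$ with a generator of $H^6(G)$. Then $\theta$ vanishes over $T'$, which gives (a). A class of positive degree on $T$ vanishes on $U_n$, which gives (b). Integration along the fibre sends $\theta$ to $\pm vu^{n-1}$.

For (c), pull $\theta$ back to $E$ and reduce mod $\ell$. The two halves of $\tilde z$ meet in $S^3\times S^m$, which maps to $S^3\times S^m\subset S^3\times L^{m+1}$ with degree $\ell$. So each half is a mod $\ell$ cycle, and we may evaluate $\theta$ on them separately.

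By \eqref{e}, the half $S^3\times D^{m+1}$ represents, up to sign, the image of the top class of $L^r\times F\times S^3$. This space is the total space of $E$ over $L^r\times P^{n-1}$, where $vu^{n-1}$ is non-zero mod $\ell$. Therefore $\theta$ restricts non-trivially to $H^{m+4}(L^r\times F\times S^3;\Z/\ell)=\Z/\ell$. Thus $\theta$ is non-zero on this half.

The other half lies over $R_2$. Over $R_2\times L^5$ the bundle is $(E|R_2)\times L^5$. Products of classes of positive degree vanish in $L^5$, so there
\[
\theta\cdot a=\bigl(\theta|_{E|R_2}\bigr)\times a .
\]
By (b) the left side is zero. Hence $\theta$ vanishes mod $\ell$ over $R_2$. It follows that the integer $\langle\theta,i_*\tilde z\rangle$ is prime to $\ell$, which proves (c).

Suppose finally that $v$ vanishes rationally on $U_0\cup U_1$, and work with rational coefficients. Then $v_0$ is the image of some $v'\in H^r(T,U_0\cup U_1)$, and $v_0u_1=v'u$. Hence $\nu$ is the image of
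\[
v'u_nu_2\cdots u_{n-1}\in H^*(T,T)=0 .
\]
So $\theta$ is rationally zero, contradicting (c).
\end{proof}

We can now define $X$ and $Y$. Choose distinct primes $p$ and $q$, and put
\[
h=4n+10,\qquad \Gamma_p=\Gamma(p,8),\qquad \Gamma_q=\Gamma(q,h).
\]
The sphere $z$ of $\Gamma_p$ has dimension $h$. So does the sphere $S^r$ of $\Gamma_q$, which we denote by $\iota$. From now on $Q=Q(h-4)$ and $z$ refer to $\Gamma_p$, and we write $Q''$ for the corresponding piece of $\Gamma_q$. Let $Q'$ be a second copy of $Q$, with sphere $z'$. Set
\begin{equation}\label{XY}
\begin{aligned}
X&=(\Gamma_p\vee Q'\vee\Gamma_q)\cup_{z'-\iota}e^{h+1},\\
Y&=(\Gamma_p\vee Q'\vee\Gamma_q)\cup_{z-\iota}e^{h+1}.
\end{aligned}
\end{equation}

\begin{lem}\label{no}
Let $T$ be a $1$-connected space, and let $i:Y\to T$ and $j:T\to Y$ be maps with $ji\simeq1$. If $i$ is surjective on $\pi_h$, then $T$ has no admissible cover.
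\end{lem}

\begin{proof}
Suppose that $T$ has one. Bundles and classes on $Y$ extend to $T$ by means of $j$, and we identify $\pi_h(T)$ with $\pi_h(Y)$. By Lemma \ref{block}, $Y$ is rationally equivalent to
\[
S^8\vee P^n\vee P^n\vee Q\vee Q'\vee Q''.
\]
The $(h+1)$-skeleton of this wedge is $Z\vee S^h\vee S^h$, where the two spheres are $z$ and $z'$ and $\dim Z=4n$. So $\pi_h(Y)\otimes\Q$ is spanned by $z$, $z'$ and the image of $\pi_h(Z)$.

The class $v$ of $\Gamma_q$ extends to a class $y\in H^h(Y)$ with $y(z)=1$ and $y(z')=0$, because $z$ generates a direct summand of $H_h(\Gamma_p)$. The bundle $E$ and the classes $u,a$ of $\Gamma_q$ are trivial on $\iota$, so they extend to $Y$ as well. Apply Lemma \ref{key} to $\Gamma_q$. It shows that $y$ is rationally non-zero on $U_0\cup U_1$. By admissibility there is a sphere
\[
\sigma:S^h\longrightarrow U_0\cup U_1\qquad\text{with}\qquad y(\sigma)\ne0 .
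\]

Next apply Lemma \ref{key} to $\Gamma_p$. To extend its bundle and classes, use the retraction $Y\to\Gamma_p$ which collapses $Q'$ and maps $\Gamma_q$ to $z$ through its retraction onto $\iota$. We obtain $\theta\in H^h(E_T)$. Since $\pi_h(E_T)\otimes\Q\cong\pi_h(T)\otimes\Q$, evaluation of $\theta$ on lifted spheres defines a linear map
\[
\lambda:\pi_h(Y)\otimes\Q\longrightarrow\Q .
\]
It vanishes on $\pi_h(Z)$, because the total space over $Z$ has dimension $4n+6<h$.

It also vanishes on $z'$. Indeed, the bundle has a section $s$ over $Q'$. A generator $b$ of $H^4(Q')$ extends to $Y$, so $b\cdot s^*\theta=0$ by (b). Multiplication by $b$ is injective on $H^h(Q')$, because $H^*(Q')$ embeds in $H^*(P^2\times S^{h-4})$. Hence $s^*\theta=0$.

Consequently $\lambda=\lambda(z)\,y$, and $\lambda(z)\ne0$ by (c). So $\lambda(\sigma)\ne0$, which contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
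By Lemma \ref{block}, the complex
\[
\Gamma_p\vee Q\vee P^n\vee Q''
\]
maps to both $X$ and $Y$ by equivalences after inverting $q$. The complex
\[
S^8\vee P^n\vee Q\vee\bigl((Q\vee\Gamma_q)\cup_{z-\iota}e^{h+1}\bigr)
\]
maps to both by equivalences after inverting $p$. For this second pair of maps, the copy of $Q$ that is glued to $\Gamma_q$ goes to $Q'$ in $X$ and to $Q\subset\Gamma_p$ in $Y$, and the other copy goes the other way. Thus $X$ and $Y$ are in the same genus.

The wedge $\Gamma_p\vee Q'\vee\Gamma_q$ is an $n$-cone with $z'$ and $\iota$ in its first stage. Hence $X$ is an $n$-cone and $Y$ is an $(n+1)$-cone. Both spaces have rational cup-length at least $n$, since $u^n\ne0$. So $\cat(X)=\Cat(X)=n$. Lemma \ref{no}, applied to complexes equivalent to $Y$, gives $\Cat(Y)=n+1$. The cones used to build $X$ are cones on $1$-connected complexes, so they can be localized. This gives $\Cat(Y_{(\ell)})=\Cat(X_{(\ell)})=n$.

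It remains to show that $\cat(Y)\le n$. Write $Y=\bar Y\vee Q'$, and let $\bar X$ be obtained from $X$ by identifying $P^2\subset Q'$ with $P^2\subset\Gamma_p$. Then $\bar X$ is still an $n$-cone: put $z'$ in the first stage and the top cell of $Q'$ in the third. Folding $Q'$ onto $Q$ defines an $h$-connected map $\varphi:\bar X\to\bar Y$, and
\[
\dim\bar Y=8n+17\le2h-2 .
\]
In this range $\varphi$ has a homotopy section if and only if its Euler class, an element of a twisted stable cohomotopy group of $\bar Y$, vanishes \cite[Section 3]{KW}.

The map $\Gamma_p\vee P^n\vee Q''\to\bar Y$ lifts to $\bar X$ and is an equivalence after inverting $q$. So the Euler class is killed by a power of $q$. The map
\[
S^8\vee P^n\vee\bigl((Q\vee\Gamma_q)\cup_{z-\iota}e^{h+1}\bigr)\longrightarrow\bar Y
\]
lifts to $\bar X$ by sending $Q$ to $Q'$, and it is an equivalence after inverting $p$. So the Euler class is also killed by a power of $p$, and it vanishes. Thus $\bar X$ dominates $\bar Y$, and $\cat(Y)\le n$.
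\end{proof}

We turn to manifolds, and work first in the PL category. For regular neighbourhoods, general position and unknotting in the trivial range we refer to \cite{H,RS}. A \emph{filling} of a closed $d$-manifold is a sequence of $d$-balls $B_0,B_1,\dots$ which cover it and have disjoint interiors, such that
\[
A_i=B_i\cap(B_0\cup\dots\cup B_{i-1})
\]
is a $(d-1)$-dimensional submanifold of $\partial B_i$ for each $i$.

\begin{lem}\label{fill}
Let $K$ be a non-empty compact polyhedron of dimension at most $s$. Let $M$ be a connected closed manifold of dimension $d\ge2s+3$ with a filling by $k$ balls. Every map $K\to M$ is homotopic to an embedding with the following property. If $A$ is a regular neighbourhood of $K$ in $M$, and $A$ is also embedded in $S^d$, then
\[
M'=\cl(M-A)\cup_{\partial A}\cl(S^d-A)
\]
has a filling by $k+1$ balls.
\end{lem}

\begin{proof}
Start with an embedding that meets $\partial B_0$. For each $i$ in turn, re-embed $K\cap B_i$ in the sphere $\partial B_i$, keeping $K\cap\partial B_i$ fixed. This is possible by general position, and it does not change the homotopy class. Now $K\subset\bigcup\partial B_i$.

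We may take $A$ to be a derived neighbourhood in a triangulation in which all the $B_i$ and $A_i$ are subcomplexes. Use a prime to denote the removal of the interior of $A$. Since $K\cap B_i\subset\partial B_i$, the set $B_i'$ is a ball, and $B_i\cap\partial A$ is homeomorphic to a regular neighbourhood of $K\cap B_i$ in $\partial B_i$. The ball $B_i'$ meets the union of $A$ and the earlier balls in $(B_i\cap\partial A)\cup A_i'$. This set is a $(d-1)$-manifold, because its closed complement in $\partial B_i'$ is the manifold $\cl(\partial B_i-A_i)'$.

By unknotting, we may assume that the copy of $K$ in $S^d$ lies in the equator, and that $A$ is again a derived neighbourhood. In the same way, the two hemispheres yield balls $D_-'$ and $D_+'$ with union $\cl(S^d-A)$. Hence
\[
D_-',\ D_+',\ B_0',\ \dots,\ B_{k-1}'
\]
is a filling of $M'$ by $k+2$ balls.

The submanifolds $D_+'\cap\partial A$ and $B_0'\cap\partial A$ of $\partial A$ are regular neighbourhoods of polyhedra of dimension at most $s$. So we can make them disjoint by an isotopy of the gluing map, which does not change $M'$. Then $D_+'$ and $B_0'$ are disjoint, and each meets $\partial D_-'$ in a non-empty $(d-1)$-manifold. Join these two manifolds by an arc in $\partial D_-'$ which meets each of them in a terminal subarc. Remove a thin neighbourhood of the arc from $D_-'$, and add it to $D_+'\cup B_0'$. What is left of $D_-'$ is a ball, and the other two balls have become one. The union of the three is unchanged, so we have a filling by $k+1$ balls.
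\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $n=k-2$, and let $X,Y$ be as in \eqref{XY}. Let $s$ exceed the dimensions of all the complexes and cones used above, and let $d\ge2s+3$.

We first claim that an $n$-cone built from cones of dimension at most $s$ is equivalent to a polyhedron in $S^{d+1}$, of dimension at most $s$, with a regular neighbourhood whose boundary has a filling by $n+2$ balls. For the stage $X_0$, take a ball $V_0$. Its boundary is filled by two hemispheres.

Suppose that $V_j$ has been constructed for $X_j$, and let $X_{j+1}=X_j\cup CK$. By general position the attaching map lifts to $\partial V_j$. Embed $K$ there as in Lemma \ref{fill}. Again by general position, this extends to a proper embedding of $CK$ in $\cl(S^{d+1}-V_j)$. A regular neighbourhood $B$ of this cone is a ball, and it meets $\partial V_j$ in a regular neighbourhood $A$ of $K$.

Put $V_{j+1}=V_j\cup B$. It collapses to the union of the old spine, the trace of $K$ under the collapse of $V_j$, and $CK$. This is a polyhedron of dimension at most $s$ which is equivalent to $X_{j+1}$. Moreover
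\[
\partial V_{j+1}=\cl(\partial V_j-A)\cup_{\partial A}\cl(\partial B-A).
\]
By Lemma \ref{fill}, this boundary has a filling with one more ball than $\partial V_j$. The claim follows.

Let $M=\partial V_X$ and $N=\partial V_Y$ be the manifolds so obtained. They are $3$-connected, and they have fillings by $n+2$ and $n+3$ balls respectively.

\medskip\noindent\emph{The manifolds are in the same genus.} For each prime $\ell$ we found $\ell$-local equivalences $X\leftarrow Z'\to Y$ from a $1$-connected complex $Z'$ of dimension at most $s$. Approximate $Z'\to X$ by an embedding in the interior of $V_X$, with regular neighbourhood $V'$. The cobordism $C=\cl(V_X-V')$ and both of its ends are $1$-connected. The groups $H_*(C,\partial V')\cong H_*(V_X,V')$ vanish $\ell$-locally. By duality, so do the groups $H_*(C,M)$. Hence $M$ is $\ell$-locally equivalent to $\partial V'$. The same argument applies to $N$, and by unknotting it produces the same manifold $V'$.

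\medskip\noindent\emph{Upper bounds.} The manifolds $M$ and $N$ are bicollared in a sphere, so they can be smoothed. After inserting collars, a filling expresses such a manifold as a sequence of cobordisms. Each of these is a collar with a ball $B_i$ attached along $A_i$.

By the product structure theorem \cite{HM}, we may choose the smoothing so that the ends of the cobordisms, and then the hypersurfaces $A_i$, are smooth. The collars are then smooth products, since concordant smoothings are isotopic. The balls are smooth discs after rounding corners.

Each cobordism carries a function which is constant on its ends and has one critical point, by a construction of Takens \cite{T1} that we recall. Choose $g:S^{d-1}\to\mathbb R$ with regular value $0$ and with $\{g\le0\}=A_i$. The function $f(tx)=e^{-1/t}g(x)$ on the unit disc is smooth, and the origin is its only critical point. For small $\varepsilon$, the set $\{|f|\le\varepsilon\}$ is a disc whose bottom $\{f=-\varepsilon\}$ is a copy of $A_i$ and whose side is $\partial A_i\times[-\varepsilon,\varepsilon]$. Extend $f$ as a height function over the rest of the cobordism, which is a product. Piecing these functions together gives
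\[
\Crit(M)\le n+2,\qquad \Crit(N)\le n+3 .
\]

\medskip\noindent\emph{Lower bounds.} Let $f$ be a function on $M$ or $N$ with finitely many critical points $x_0,\dots,x_t$. After a small perturbation that is constant near each of them, their values satisfy $c_0<\dots<c_t$. For $i<t$, let $O_i$ be the open set of points whose downward gradient trajectory converges to one of $x_0,\dots,x_i$. Then $T=O_{t-1}$ is the complement of $x_t$.

Choose an open coordinate ball $B\subset O_i$ about $x_i$. The sets $(O_i-O_{i-1})\cap\{f\le c_i+\varepsilon\}$ are compact for small $\varepsilon$, and their intersection is $\{x_i\}$. So one of them lies in $B$. For that $\varepsilon$, the flow gives a deformation retraction $\rho$ of $O_i$ onto $\{f\le c_i+\varepsilon\}$. The open set $U_i=\rho^{-1}(B)$ contains $O_i-O_{i-1}$ and is contractible in $O_i$.

Thus $U_0,\dots,U_{t-1}$ cover $T$, with $U_0=O_0$ and $U_0\cup U_1=O_1$. If $t\le n+1$, then this cover is admissible, after adding empty sets if necessary.

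The map from $T$ to $V_X\simeq X$, or to $V_Y\simeq Y$, is $(s+1)$-connected. It therefore has a homotopy section which is an isomorphism on $\pi_h$. For $M$ we have $u^n\ne0$ in $H^*(T)$, so $t\ge n+1$. For $N$, Lemma \ref{no} gives $t\ge n+2$. Hence $\Crit(M)=n+2$ and $\Crit(N)=n+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $X=\Sigma A$ be finite and $2$-connected, and let $Y$ be in its genus. By the plus construction we may assume that $A$ is $1$-connected, and then that it is finite. We use the fact that, for a finite suspension $K$ and a $1$-connected target, localizing the target localizes the nilpotent group of homotopy classes of maps from $K$ \cite{HMR}.

Both $X$ and $Y$ are rationally wedges of spheres. So there is an integer $t>1$ such that, for all $j$:
\begin{enumerate}
\item $t$ annihilates the torsion of $H_j(X)\cong H_j(Y)$;
\item every element of $tH_j(Y)$ is spherical ($j>0$);
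\item every element of $t\operatorname{Hom}(H_j(X),\Z)$ is induced by a map $X\to S^j$ ($j>0$).
\end{enumerate}
Let $\mathcal P$ be the set of primes dividing $t$. For each $p\in\mathcal P$ there is a $p$-local equivalence $f_p:X\to Y$. Add multiples of these maps, with the coefficient of $f_p$ congruent to $1$ mod $p$ and to $0$ modulo the other primes in $\mathcal P$. The sum is a $\mathcal P$-local equivalence $f:X\to Y$.

We construct a $\mathcal P$-local equivalence $g:A'\to A$ of $1$-connected finite complexes such that $H_*(A')\cong H_*(A)$ and $\Sigma A'$ is a wedge of spheres after inverting $t$. In each degree in which $H_*(A)$ has positive rank, we also prescribe the determinant of $g_*$ on homology modulo torsion, as an arbitrary unit mod $t^2$.

Use a homology decomposition $A_2\subset A_3\subset\cdots$ of $A$. For $A_2$, which is a wedge of spheres and Moore spaces, take a self-map of suitable degree on one sphere. Suppose that $g:A'_{j-1}\to A_{j-1}$ has been constructed. The next stage is attached by a homologically trivial map from a wedge of $(j-1)$-spheres and a $\mathcal P$-torsion Moore space. The homotopy groups of the fibre of $g$ are finite of order prime to $t$. So the map on the Moore space lifts to $A'_{j-1}$, and the map on each sphere lifts after multiplication by an integer prime to $t$.

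These lifts are homologically trivial, since $H_*(A'_{j-1})$ has only $\mathcal P$-torsion. Their suspensions therefore have finite order. After further multiplication by integers prime to $t$, the suspensions of the lifted spheres have order divisible only by primes in $\mathcal P$. Multiplying one of them once more adjusts the determinant. Attach cones along the resulting maps to obtain $A'_j$.

Choose the determinants so that $f'=f\circ\Sigma g:\Sigma A'\to Y$ has determinant $1$ mod $t^2$ in each degree, with respect to fixed bases. The map $f'$ is an isomorphism on torsion subgroups. Property (3) holds for $\Sigma A'$, because it holds at the primes in $\mathcal P$, where $\Sigma A'$ is equivalent to $X$, and at the other primes, where $\Sigma A'$ is a wedge of spheres.

By (2) and (3), adding composites $\Sigma A'\to S^j\to Y$ to $f'$ changes its matrix in degree $j$ by an arbitrary multiple of $t^2$. It does not change $f'_*$ on torsion or in other degrees. Since $SL_i(\Z)\to SL_i(\Z/t^2)$ is surjective for every $i$, we can make all these matrices unimodular. The result is a homology isomorphism, so $Y\simeq\Sigma A'$.
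\end{proof}

\end{document}
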